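# A short proof of the Parshall–Scott good filtration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshall and Scott proved that the $G_1$-Ext groups between regular simple modules have good filtrations when $p\ge 2h-2$ is odd and Lusztig's character formula holds. We give a short proof that uses no forced gradings. The key point is that the derivations of the basic algebra of $G_1$ have weights too small to support first cohomology. The Koszul grading can therefore be moved to a $G$-stable grading, and the theorem follows by induction on syzygies. The argument also applies to singular Koszul blocks. It shows in addition that the forced graded algebras of Parshall and Scott are isomorphic to the original algebras.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p$, with Coxeter number $h$. (For semisimple $G$, see the remark after Lemma 3.) Let $G_1$ be the first Frobenius kernel, $\mathfrak u$ the restricted enveloping algebra, and $\mathfrak u'$ the sum of the regular blocks of $\mathfrak u$.

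**Throughout, $p$ is odd and $p\ge 2h-2$. Hence $p\ge 2h-1$.**

For a dominant weight $\lambda=\lambda_0+p\lambda_1$ with $\lambda_0$ restricted, put
$$\Delta^p(\lambda)=L(\lambda_0)\otimes\Delta(\lambda_1)^{[1]},\qquad \nabla_p(\lambda)=L(\lambda_0)\otimes\nabla(\lambda_1)^{[1]}.$$
Let $\Delta^{\rm red}(\lambda)$ and $\nabla_{\rm red}(\lambda)$ be the reductions mod $p$ of the minimal and maximal lattices in the simple quantum module of highest weight $\lambda$ at a $p$th root of unity. As in [PS, §2.4], the *Lusztig character formula* (LCF) is the statement that $\Delta^{\rm red}(\lambda)\cong\Delta^p(\lambda)$, equivalently $\nabla_{\rm red}(\lambda)\cong\nabla_p(\lambda)$, for all regular dominant $\lambda$.

For a finite ideal $\Gamma$ of regular dominant weights, let $A=A_\Gamma$ be the finite-dimensional quotient of $\operatorname{Dist}(G)$ whose modules are the $G$-modules with composition factors $L(\gamma)$, $\gamma\in\Gamma$. Its forced graded algebra $\widetilde{\rm gr}\,A$ is recalled in §5.

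**Theorem 1** (Parshall–Scott [PS, Theorem 5.3]). *Let $\lambda,\mu$ be regular dominant weights and $n\ge0$.*

*(a) If the LCF holds, then $\operatorname{Ext}^n_{G_1}(\Delta^{\rm red}(\lambda),\nabla_{\rm red}(\mu))^{[-1]}$ has a good filtration.*

*(b) If $\lambda,\mu\in\Gamma$, then, whether or not the LCF holds,*
$$\operatorname{Ext}^n_{\widetilde{\rm gr}A}(\Delta^{\rm red}(\lambda),\nabla_{\rm red}(\mu))\cong\operatorname{Ext}^n_{A}(\Delta^{\rm red}(\lambda),\nabla_{\rm red}(\mu))\cong\operatorname{Ext}^n_{G}(\Delta^{\rm red}(\lambda),\nabla_{\rm red}(\mu)).$$

Part (a) is the main result of [PS].

### Previous work

For $n=1$ and restricted simple modules, weight estimates give the good filtration without the LCF. This is due to Andersen [An] for $p\ge3h-3$, to Bendel–Nakano–Pillen [BNP] for $p\ge 2h-2$, and to Bendel–Nakano–Pillen–Sobaje [BNPS] for $p\ge2h-4$. Good filtrations on $H^n(G_1,\nabla(\lambda))^{[-1]}$ for $p>h$ are due to Andersen–Jantzen [AJ] and Kumar–Lauritzen–Thomsen [KLT].

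The only proof of Theorem 1 that I know is the original one, surveyed in [PS3]. It starts from the following theorem of Andersen, Jantzen and Soergel [AJS, §18], which says nothing about the action of $G$.

> **(K)** If $p>h$ and the LCF holds, then $\mathfrak u'$ has a Koszul grading.

It then uses integral forms of quantum groups, the quasi-heredity of forced graded orders [PS1], and the $p$-filtration theorem for Weyl modules [PS2] to build resolutions over $\widetilde{\rm gr}\,A$. Finally, a theory of semilinear and hybrid modules [PS, §8] carries the result back to $G$.

### What is new

Let $\mathfrak a$ be any sum of blocks of $\mathfrak u$. Let $\mathcal C$ be the category of finite-dimensional $G$-modules whose restrictions to $G_1$ are $\mathfrak a$-modules. Call a grading $\mathfrak a=\bigoplus_{i\ge0}\mathfrak a_i$ *normal* if $\mathfrak a_{\ge n}M$ is a $G$-submodule of $M$ for all $M\in\mathcal C$ and all $n$. A Koszul grading is normal, since then $\mathfrak a_{\ge n}M=\operatorname{rad}^n_{G_1}M$.

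**Theorem 2.**

*(a) If $\mathfrak a$ has a Koszul grading and $L(\lambda),L(\mu)\in\mathcal C$, then $\operatorname{Ext}^n_{G_1}(\Delta^p(\lambda),\nabla_p(\mu))^{[-1]}$ has a good filtration for all $n\ge 0$.*

*(b) For any normal grading of $\mathfrak a=\mathfrak u'$, the algebra $A=A_\Gamma$ has a grading $A=\bigoplus_{i\ge0}A_i$ with $A_{\ge n}=\mathfrak a_{\ge n}A$ for all $n$.*

Theorem 1(a) is immediate from (K) and Theorem 2(a). Theorem 2(b) gives $A\cong\widetilde{\rm gr}\,A$, and hence Theorem 1(b). Riche [R] proved that all blocks of $\mathfrak u$ are Koszul when $p$ is sufficiently large for the root system. For such $p$, Theorem 2(a) therefore also covers singular weights.

The proof of Theorem 2 uses only textbook facts and no result of Parshall and Scott. The new step is §3. It combines a weight estimate in the style of [An] and [BNP] with the successive approximation familiar from conjugacy theorems for Levi factors (compare [M, §5.1]). The induction on syzygies in §4 follows the idea of [PS, Theorem 4.2], but now takes place among actual $G$-modules. Graded versions of the principal block are also known by geometric methods [AR], which we do not use.

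## 2. The basic algebra

All modules are finite-dimensional, and unexplained notation follows [J]. We write $R$ for the root system, $T$ for the maximal torus, $\mathfrak g$ for the Lie algebra and $\mathrm{St}$ for the Steinberg module. Put $\bar G=G/G_1$, identified with $G$ by the Frobenius map. A Weyl filtration of a $\bar G$-module thus has sections $\Delta(\nu)^{[1]}$.

Besides the linkage principle and Steinberg's tensor product theorem, we use three standard facts.

* **(F1)** The class of modules with a Weyl filtration is closed under direct summands, tensor products, and kernels of surjections between its members. The duals of these modules are the modules with a good filtration [J, II.4.16–4.21].
* **(F2)** For restricted $\lambda$, the indecomposable tilting module $Q(\lambda)$ of highest weight $2(p-1)\rho+w_0\lambda$ restricts to the $G_1$-projective cover of $L(\lambda)$. It is a direct summand of $\mathrm{St}\otimes T_\lambda$, where $T_\lambda$ is the indecomposable tilting module of highest weight $(p-1)\rho+w_0\lambda$ [J, II.11.11, II.E.9].
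* **(F3)** The functor $\operatorname{Hom}_{G_1}(\mathrm{St},-)$ is exact. It sends $\Delta((p-1)\rho+p\nu)$ to $\Delta(\nu)^{[1]}$ and all other Weyl modules to $0$ [J, II.3.19, II.10.2, II.10.5].

Let $\Lambda$ be the set of restricted weights $\lambda$ with $L(\lambda)\in\mathcal C$, and put
$$Q=\bigoplus_{\lambda\in\Lambda}Q(\lambda),\qquad E=\operatorname{End}_{G_1}(Q).$$
The group $\bar G$ acts rationally on $E$ by algebra automorphisms. It fixes each projection $e_\lambda$ onto $Q(\lambda)$. We have $E=S\oplus J$, where $S=\bigoplus ke_\lambda$ and $J=\operatorname{rad}E$.

An *equivariant module* is a right $E$-module $N$ with a rational $\bar G$-action satisfying $g(xa)=g(x)g(a)$. The functors
$$\Phi(M)=\operatorname{Hom}_{G_1}(Q,M),\qquad \Psi(N)=N\otimes_EQ$$
are inverse equivalences between $\mathcal C$ and the category of equivariant modules. Indeed, the adjunction maps commute with $G$, and they are bijective by Morita theory.

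For $\lambda\in\Lambda$ and a $\bar G$-module $V$, the module $\Phi(L(\lambda)\otimes V)$ is $V$, with $e_\lambda$ acting as $1$ and $J$ as $0$. Since $\Phi$ is exact, it follows that
$$[M:L(\lambda+p\nu)]=[\Phi(M)e_\lambda:L(\nu)^{[1]}]\qquad(M\in\mathcal C).\tag{1}$$

## 3. A $G$-stable grading

Let $D$ be the space of derivations of $E$ that vanish on $S$. It is a $\bar G$-module under conjugation.

**Lemma 3.** *$H^1(\bar G,V)=0$ for every subquotient $V$ of $D$.*

*Proof.* For a weight $x$, put $\|x\|=\max_{\beta\in R}\langle x,\beta^\vee\rangle$. This is a $W$-invariant norm. For dominant $x$ it equals $\langle x,\alpha_0^\vee\rangle$, where $\alpha_0^\vee$ is the highest coroot. In particular $\|\rho\|=h-1$. For a $T$-module $V$, let $\|V\|$ be the largest norm of a weight of $V$, or $-\infty$ if $V=0$.

Let $\lambda,\mu\in\Lambda$, and let $L(\nu)^{[1]}$ be a composition factor of $e_\mu Ee_\lambda=\Phi(Q(\mu))e_\lambda$. By (1) and (F2), $\lambda+p\nu\le2(p-1)\rho+w_0\mu$. Pairing with $\alpha_0^\vee$ gives
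$$\|e_\mu Ee_\lambda\|\le 2(p-1)(h-1)-\|\lambda\|-\|\mu\|.\tag{2}$$

Next, the dual of $e_\mu(J/J^2)e_\lambda$ is
$$\operatorname{Hom}_{G_1}(\operatorname{rad}_{G_1}Q(\mu),L(\lambda))=H^1(G_1,L(\mu)^*\otimes L(\lambda)).$$
This embeds in the Lie algebra cohomology $H^1(\mathfrak g,L(\mu)^*\otimes L(\lambda))$ [J, I.9.19], which is a subquotient of $\mathfrak g^*\otimes L(\mu)^*\otimes L(\lambda)$. Roots have norm at most $3$, so
$$\|e_\mu(J/J^2)e_\lambda\|\le 3+\|\lambda\|+\|\mu\|.\tag{3}$$

Choose a $T$-stable complement $C_{\mu\lambda}$ to $e_\mu J^2e_\lambda$ in $e_\mu Je_\lambda$. These spaces and $S$ generate $E$, and elements of $D$ preserve each $e_\mu Ee_\lambda$. Restriction is therefore an embedding of $T$-modules
$$D\hookrightarrow\bigoplus_{\lambda,\mu}\operatorname{Hom}_k(C_{\mu\lambda},\,e_\mu Ee_\lambda).$$
When we add (2) and (3), the terms $\|\lambda\|$ and $\|\mu\|$ cancel:
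$$\|D\|\le2(p-1)(h-1)+3<2ph.$$
So every composition factor $L(\gamma)^{[1]}$ of $D$ satisfies $\|\gamma\|<2h$.

On the other hand, suppose $H^1(G,L(\gamma))\ne0$. Then $\gamma\ne0$, and by linkage $\gamma=w\rho-\rho+p\xi$ with $w\in W$ and $\xi\in\mathbb ZR$. Here $\xi\neq0$, because $w\rho-\rho$ is dominant only for $w=1$. A weight of norm $1$ is conjugate to a nonzero minuscule weight, so it does not lie in $\mathbb ZR$. Hence $\|\xi\|\ge2$, and
$$\|\gamma\|\ge2p-2(h-1)\ge2h.$$
Thus $H^1(\bar G,-)$ vanishes on every composition factor of $D$, and so on every subquotient. ∎

*Remark.* This is the only place where the simplicity of $G$ is used. For semisimple $G$, run the same estimates with the coroots and Coxeter number of a simple factor on which $\xi$ is nonzero.

**Proposition 4.** *Suppose $\mathfrak a$ has a normal grading. Then $E$ has an algebra grading $E=\bigoplus_{i\ge0}E_i$ by $\bar G$-submodules such that $S\subseteq E_0$ and*
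$$E_{\ge n}=\operatorname{Hom}_{G_1}(Q,\mathfrak a_{\ge n}Q)\quad\text{for all }n.$$
*If the grading of $\mathfrak a$ is Koszul, then so is that of $E$, and $E_0=S$.*

*Proof.* Choose idempotents $f_\lambda\in\mathfrak a_0$ and $G_1$-isomorphisms $Q(\lambda)\cong\mathfrak af_\lambda$. Then $Q$ is a graded projective generator for $\mathfrak a$, generated in degree $0$. This gives $E$ a grading with all the required properties except $\bar G$-stability. By normality, the ideals $E_{\ge n}$ are $\bar G$-stable. We shall move the grading by automorphisms of $E$ that fix $S$ and preserve these ideals. This does not affect its other properties.

For a linear map $x:E\to E$, let $x_i$ be its component that raises degrees by $i$. Each $g\in\bar G(k)$ acts as $g_0+g_1+\cdots$, and $g\mapsto g_0$ is an action by graded algebra automorphisms. Let $j\ge1$, and suppose that $g_i=0$ for all $g$ and all $0<i<j$. We show that the grading can be moved so that $g_j=0$ as well. Since $E$ is finite-dimensional, finitely many such steps prove the proposition.

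The space $D$ is graded, and its subspaces $D_{\ge i}$ are $\bar G$-stable. So $D_j\cong D_{\ge j}/D_{\ge j+1}$ is a subquotient of $D$, with action $g\cdot d=g_0dg_0^{-1}$.

Let $U$ be the group of algebra automorphisms $u=1+u_j+u_{j+1}+\cdots$ of $E$ that fix $S$ pointwise. The leading term $u_j$ is a derivation, so
$$V=\{u_j:u\in U\}$$
is a subset of $D_j$. For $t\in k^\times$, let $\phi_t$ act on $E_i$ by $t^i$. Then
$$(uu')_j=u_j+u'_j,\qquad(\phi_tu\phi_t^{-1})_j=t^ju_j,\qquad(g_0ug_0^{-1})_j=g\cdot u_j.$$
Every element of $k$ is a $j$th power, so $V$ is a $\bar G$-submodule of $D_j$.

Since $gg_0^{-1}\in U$, the formula $c(g)=g_jg_0^{-1}$ defines a morphism of varieties $c:\bar G\to V$. From $(gg')_j=g_jg'_0+g_0g'_j$ we obtain
$$c(gg')=c(g)+g\cdot c(g').$$
By Lemma 3 this cocycle is a coboundary. So there is $u\in U$ with $c(g)=u_j-g\cdot u_j$, that is, $g_j=u_jg_0-g_0u_j$ for all $g$. Consequently
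$$(u^{-1}gu)_j=g_j-u_jg_0+g_0u_j=0,$$
and also $(u^{-1}gu)_i=0$ for $0<i<j$. The grading $\bigoplus_iu(E_i)$ is as required. ∎

From now on $E$ carries this grading. A *graded equivariant module* is an equivariant module with a grading that is compatible with $E$ and stable under $\bar G$.

## 4. Proof of Theorems 2(a) and 1(a)

**Lemma 5.** *If $M\in\mathcal C$ has a Weyl filtration, then so does the $\bar G$-module $\Phi(M)$. In particular, $E=\Phi(Q)$ has a Weyl filtration.*

*Proof.* By (F2), $\operatorname{Hom}_{G_1}(Q(\lambda),M)$ is a direct summand of $\operatorname{Hom}_{G_1}(\mathrm{St},T_\lambda^*\otimes M)$. Apply (F1) and (F3). ∎

Now let $\mathfrak a$ be Koszul. Since $G_1$ acts trivially on Frobenius twists,
$$\operatorname{Ext}^n_{G_1}(\Delta^p(\lambda),\nabla_p(\mu))^{[-1]}\cong\Delta(\lambda_1)^*\otimes\operatorname{Ext}^n_{G_1}(L(\lambda_0),L(\mu_0))^{[-1]}\otimes\nabla(\mu_1).$$
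By (F1), we may therefore assume that $\lambda,\mu\in\Lambda$.

Let $\Omega^0=\Phi(L(\lambda))$, placed in degree $0$. Let $\Omega^n$ be the $n$th syzygy in its minimal graded projective resolution over $E$. We show by induction that $\Omega^n$ is a graded equivariant module which has a Weyl filtration as a $\bar G$-module. This is clear for $\Omega^0$, which is one-dimensional with trivial $\bar G$-action.

Assume the claim for $\Omega^n$. By Koszulity, $\Omega^n$ is generated by its degree $n$ component $V^n$. Multiplication is thus a projective cover
$$X^n:=V^n\otimes_SE=\bigoplus_{\sigma\in\Lambda}V^ne_\sigma\otimes e_\sigma E\ \longrightarrow\ \Omega^n.$$
It is a map of graded equivariant modules for the diagonal action on $X^n$. Because the grading is $\bar G$-stable, each $V^ne_\sigma$ is a direct summand of the $\bar G$-module $\Omega^n$. Likewise $e_\sigma E$ is a direct summand of $E$. By Lemma 5 and (F1), the modules $V^ne_\sigma$, the module $X^n$, and the kernel $\Omega^{n+1}$ all have Weyl filtrations. This completes the induction.

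Now $\Psi(X^\bullet)\to L(\lambda)$ is a resolution by $G$-modules that are projective over $G_1$. Hence $\Psi(X^\bullet)^*\otimes L(\mu)$ is a resolution of $L(\lambda)^*\otimes L(\mu)$ by $G_1$-acyclic $G$-modules. Its $G_1$-invariants therefore compute $\operatorname{Ext}^\bullet_{G_1}(L(\lambda),L(\mu))$ with its usual $\bar G$-action. The $n$th term of this complex is
$$\operatorname{Hom}_E\big(X^n,\Phi(L(\mu))\big)=(V^ne_\mu)^*,$$
and the differentials vanish by minimality. So
$$\operatorname{Ext}^n_{G_1}(L(\lambda),L(\mu))\cong(V^ne_\mu)^*$$
as $\bar G$-modules. The right side is the dual of a module with a Weyl filtration, so it has a good filtration. This proves Theorem 2(a). Together with (K), it proves Theorem 1(a). ∎

## 5. Proof of Theorems 2(b) and 1(b)

Fix a normal grading on $\mathfrak a=\mathfrak u'$. For $M\in\mathcal C$ we have
$$\Phi(\mathfrak a_{\ge n}M)=\Phi(M)E_{\ge n}.\tag{4}$$
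For $M=Q$ this is part of Proposition 4. The general case follows by taking images under a $G_1$-surjection $Q^{\oplus m}\to M$.

**Lemma 6.** *If $P$ is a projective $A$-module, then $N=\Phi(P)$ can be made into a graded equivariant module generated in degree $0$.*

*Proof.* Give $Y=N\otimes_kE$ the diagonal $\bar G$-action, and take its $E$-action and grading from the second factor. It is a graded equivariant module generated in degree $0$, and it maps onto $N$ by multiplication. Let $Z=Y/K$ be its largest equivariant quotient for which $\Psi(Z)$ is an $A$-module.

By (1), the condition on $Z$ depends only on the actions of $\bar G$ and $S$. The operators $1\otimes\phi_t$ commute with these actions and permute the equivariant submodules of $Y$. They therefore preserve $K$, so $Z$ is graded and generated in degree $0$.

The surjection $Y\to N$ factors through $Z$, and $Z\to N$ splits because $P$ is projective. Thus $N\cong\epsilon Z$ for an idempotent $\epsilon$ in the algebra $\operatorname{End}(Z)$ of equivariant endomorphisms. This algebra is graded in degrees $\ge0$. The idempotents $\epsilon$ and $\epsilon_0$ agree modulo a nilpotent ideal, so they are conjugate. Hence $N\cong\epsilon_0Z$, which is graded and generated in degree $0$. ∎

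*Proof of Theorem 2(b).* Apply Lemma 6 to $N=\Phi(A)$. Then
$$A^{\rm op}=\operatorname{End}_G(A)=\operatorname{End}(N)$$
is graded in degrees $\ge0$. Since $N$ is generated in degree $0$, the part in degrees $\ge n$ is $\operatorname{Hom}(N,NE_{\ge n})$. By (4), this is $\operatorname{Hom}_G(A,\mathfrak a_{\ge n}A)=\mathfrak a_{\ge n}A$. ∎

*Proof of Theorem 1(b).* We recall the description of $\widetilde{\rm gr}\,A$ from which [PS, §§1.1, 2.5] starts. Intersect the radical powers of the regular part of the small quantum group with its integral form, and reduce mod $p$. This gives a filtration of $\mathfrak a=\mathfrak u'$. By [PS1, Theorem 8.1], it has the form $(\mathfrak a_{\ge n})$ for a grading of $\mathfrak a$. The subspaces $\mathfrak a_{\ge n}A$ are two-sided ideals of each $A=A_\Gamma$ [PS2, Corollary 3.9], and
$$\widetilde{\rm gr}\,A=\bigoplus_{n\ge0}\mathfrak a_{\ge n}A/\mathfrak a_{\ge n+1}A.$$
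Both $A$ and $\widetilde{\rm gr}\,A$ act on $\Delta^{\rm red}(\lambda)$ and $\nabla_{\rm red}(\mu)$ through their common quotient $A/\mathfrak a_{\ge1}A$.

Every object of $\mathcal C$ is a module for some $A_\Gamma$, so this grading of $\mathfrak a$ is normal. Theorem 2(b) now gives an algebra isomorphism
$$A\cong\widetilde{\rm gr}\,A$$
that induces the identity on $A/\mathfrak a_{\ge1}A$. This yields the first isomorphism of Theorem 1(b), naturally in any two $A/\mathfrak a_{\ge1}A$-modules. The second is the standard equality $\operatorname{Ext}_A=\operatorname{Ext}_G$ for truncated categories [J, II.A.10], applied to a sum of blocks. ∎

## 6. Two by-products

This section is not needed for the proofs above. Assume the LCF, and give $\mathfrak a=\mathfrak u'$ its Koszul grading. First we recover the regular case of the main theorem of [PS2], which was an input to the original proof.

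**Corollary 7.** *For regular dominant $\lambda$, each $G_1$-radical layer of $\Delta(\lambda)$ has a $\Delta^p$-filtration.*

*Proof.* The module $\Delta(\lambda)$ is projective over $A_\Gamma$ when $\lambda$ is maximal in $\Gamma$. Grade $N=\Phi(\Delta(\lambda))$ by Lemma 6. By (4), the $i$th radical layer is $\bigoplus_\sigma L(\sigma)\otimes N_ie_\sigma$. Each $N_ie_\sigma$ is a direct summand of the $\bar G$-module $N$, so it has a Weyl filtration by Lemma 5 and (F1). ∎

Next we obtain, for $A$ itself, the Q-Koszul property that [PS] proves for $\widetilde{\rm gr}\,A$.

**Corollary 8.** *Grade $A$ as in the proof of Theorem 2(b). Then $A_0$ is quasi-hereditary, with standard modules $\Delta^p(\lambda)$ and costandard modules $\nabla_p(\lambda)$, $\lambda\in\Gamma$. If these are placed in degree $0$, the graded Ext groups satisfy*
$$\operatorname{ext}^n_A(\Delta^p(\lambda),\nabla_p(\mu)\langle r\rangle)=0\quad\text{for }r\ne n.$$

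*Proof.* The $A_0$-modules are the sums $\bigoplus_\sigma L(\sigma)\otimes V_\sigma^{[1]}$, where the composition factors of $V_\sigma$ have highest weights in $\{\nu:\sigma+p\nu\in\Gamma\}$. This set is a finite ideal of dominant weights, which gives the first assertion.

Put $M=\Delta^p(\lambda)$ and $M'=\nabla_p(\mu)$. By Theorem 2(a), the Lyndon–Hochschild–Serre spectral sequence for $G_1\subset G$ collapses. So the restriction map
$$\operatorname{Ext}^n_A(M,M')\longrightarrow\operatorname{Ext}^n_{G_1}(M,M')=\operatorname{Ext}^n_E(\Phi(M),\Phi(M'))$$
is injective. It is induced by the exact functor $\Phi=\Phi(A)\otimes_A-$. Since $\Phi(A)$ is graded for both $E$ and $A$, the map preserves internal degrees. The modules $\Phi(M)$ and $\Phi(M')$ are generated in degree $0$ and killed by $E_{\ge1}$, so they are concentrated in degree $0$. As $E$ is Koszul, only $r=n$ occurs in the target. ∎

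## References

[AR] P. N. Achar and S. Riche, *Reductive groups, the loop Grassmannian, and the Springer resolution*, Invent. Math. 214 (2018); arXiv:1602.04412.

[An] H. H. Andersen, *Extensions of modules for algebraic groups*, Amer. J. Math. 106 (1984).

[AJ] H. H. Andersen and J. C. Jantzen, *Cohomology of induced representations for algebraic groups*, Math. Ann. 269 (1984).

[AJS] H. H. Andersen, J. C. Jantzen and W. Soergel, *Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$*, Astérisque 220 (1994).

[BNP] C. P. Bendel, D. K. Nakano and C. Pillen, *Extensions for Frobenius kernels*, J. Algebra 272 (2004).

[BNPS] C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, *On Donkin's Tilting Module Conjecture III: New generic lower bounds*, arXiv:2209.04675.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

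[KLT] S. Kumar, N. Lauritzen and J. F. Thomsen, *Frobenius splitting of cotangent bundles of flag varieties*, Invent. Math. 136 (1999).

[M] G. J. McNinch, *Levi decompositions of a linear algebraic group*, Transform. Groups 15 (2010); arXiv:1007.2777.

[PS] B. J. Parshall and L. L. Scott, *New graded methods in the homological algebra of semisimple algebraic groups*, arXiv:1304.1461.

[PS1] B. J. Parshall and L. L. Scott, *Forced gradings in integral quasi-hereditary algebras with applications to quantum groups*, Proc. Sympos. Pure Math. 86 (2012); arXiv:1203.1550.

[PS2] B. J. Parshall and L. L. Scott, *On $p$-filtrations of Weyl modules*, J. London Math. Soc. 91 (2015); arXiv:1208.3221.

[PS3] B. J. Parshall and L. L. Scott, *From forced gradings to Q-Koszul algebras*, arXiv:1502.06927.

[R] S. Riche, *Koszul duality and modular representations of semisimple Lie algebras*, Duke Math. J. 154 (2010); arXiv:0803.2076.
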